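\documentclass[pra,twocolumn,amssymb]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Universal bounds between coherence length and pair size\\
in the spin-orbit coupled BCS-BEC crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the Gaussian-fluctuation coherence length $\xi_0$ and the mean-field Cooper-pair size $\xi_{\rm Cp}$ of a spin-orbit-coupled Fermi superfluid at zero temperature are tied together by the quasiparticle gap $E_g$ and the order parameter $\Delta_0$. For every linear spin-orbit coupling in three dimensions, at any density and interaction strength, the ratio $\Delta_0\xi_0/(E_g\xi_{\rm Cp})$ of the root-mean-square lengths lies between $1/6$ and $7.6$. For two-dimensional Rashba coupling it lies between $1/9$ and $7$. The two lengths are therefore comparable as long as an underlying Fermi surface exists, and they separate in proportion to $E_g/\Delta_0$ after it collapses. In three dimensions the lower bound holds along every direction, and for the intraband and quantum-geometric parts separately. Hence the coherence-length tensor is always positive definite, and the quantum metric can never shorten the coherence length. Exact limits show that both three-dimensional constants are within a factor of $3.4$ of the best possible ones.
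\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A Fermi superfluid has two basic lengths. The pair size $\xi_{\rm Cp}$ is the spread of the Cooper-pair wavefunction, and the coherence length $\xi_0$ is set by the gradient energy of the order-parameter amplitude. They agree up to a number in the BCS limit, while in the BEC limit the first is much smaller than the second~\cite{pistolesi,engelbrecht}. Without spin-orbit coupling (SOC), both are known in closed form for the whole crossover at $T=0$~\cite{marini}.

SOC splits the spectrum into helicity bands and can itself drive the crossover~\cite{vyasanakere,he,yu}. Kalkan and Iskin~\cite{KI} recently wrote each squared length as an intraband term plus an interband term weighted by the quantum metric. They evaluated these terms numerically for the 3D Rashba, 3D Weyl and 2D Rashba models. On their grids, $\xi_{\rm Cp}$ falls with SOC, whereas $\xi_0$ passes through a minimum associated with the collapse of the Fermi surface (FS). They also observed that $\xi_0^2$ is positive, and that its geometric part is positive in the two 3D models but changes sign in 2D. Their conclusion was that neither length has to follow the other.

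These findings leave open whether any general relation connects the two lengths, and whether the observed signs persist for other parameters and other SOC fields. Even $\xi_0^2>0$ is not automatic. Its intraband and interband integrands both take negative values, and $\xi_0^2$ does become negative in lattice models~\cite{benfatto,iskin24,elden}.

In this paper, we answer both questions analytically for arbitrary linear SOC in 3D and for Rashba SOC in 2D. We show that $\xi_0/\xi_{\rm Cp}$ equals $E_g/\Delta_0$ up to a factor confined between explicit universal constants. In 3D we also bound the geometric part of $\xi_0^2$ from below by that of $\xi_{\rm Cp}^2$. The method is an exact reduction to one-dimensional integrals, in which the negative parts of the integrands can be controlled.

Section~\ref{sec:theory} defines the model and states the two one-dimensional inequalities that we need. Section~\ref{sec:results} states the bounds and derives them, Sec.~\ref{sec:literature} relates them to earlier work, and Sec.~\ref{sec:conc} lists what remains open. The appendices prove the one-dimensional inequalities.

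\section{BCS-BEC crossover theory}
\label{sec:theory}

We first recall the definitions of Ref.~\cite{KI} and bring the two lengths to a common form.

\subsection{Continuum Hamiltonian}

Consider spin-$1/2$ fermions with a contact attraction and the one-body Hamiltonian $k^2/(2m)-\mu+\mathbf d_{\mathbf k}\cdot\boldsymbol\sigma$, where $\hbar=1$ and $\mathbf d_{\mathbf k}$ is any real linear function of $\mathbf k$. Along its principal axes,
\begin{equation}
d_{\mathbf k}^2=\sum_i\alpha_i^2k_i^2,\qquad
\alpha_1\ge\alpha_2\ge\alpha_3\ge0 .
\end{equation}
Weyl SOC is the case $(\alpha,\alpha,\alpha)$ and 3D Rashba SOC is $(\alpha,\alpha,0)$. The 2D Rashba model has $\alpha_1=\alpha_2=\alpha$ and no third axis.

The helicity bands are $\xi_{s\mathbf k}=k^2/(2m)-\mu+sd_{\mathbf k}$ with $s=\pm$, and the quantum metric is $g_{ij}=\frac12\partial_i\hat{\mathbf d}\cdot\partial_j\hat{\mathbf d}$. Direct differentiation gives
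\begin{equation}
g_{ii}=\frac{u_i}{2d_{\mathbf k}^2},\qquad
\partial_i^2\xi_{s\mathbf k}=\frac1m+\frac{su_i}{d_{\mathbf k}},
\label{eq:metric}
\end{equation}
where $u_i=\alpha_i^2(1-\alpha_i^2k_i^2/d_{\mathbf k}^2)$ depends only on the direction of $\mathbf k$ and obeys $0\le u_i\le\alpha_i^2$.

The quasiparticle energies are $E_{s\mathbf k}=(\xi_{s\mathbf k}^2+\Delta_0^2)^{1/2}$. The band bottom $x_0=\min\xi_{s\mathbf k}$ and the gap $E_g=\min E_{s\mathbf k}$ are
\begin{equation}
x_0=-\mu-\frac{m\alpha_1^2}{2},\quad
E_g=\sqrt{\Delta_0^2+\max(x_0,0)^2}.
\end{equation}
The underlying FS exists for $x_0<0$ and collapses at $x_0=0$. Our results hold for every real $\mu$ and every $\Delta_0>0$, so they cover all solutions of the gap and number equations.

\subsection{Pair-size and coherence-length tensors at $T=0$}

We use units with $m=\Delta_0=1$, except where $\Delta_0$ is displayed. Let $Z_n=\sum_{s\mathbf k}E_{s\mathbf k}^{-n}$. The second moment of the pair wavefunction and the $q^2$ term of the static amplitude action give, respectively~\cite{KI},
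\begin{align}
(\xi_{\rm Cp}^2)_{ij}&=\frac1{Z_2}\sum_{s\mathbf k}\Big\{
\frac{\xi_s^2}{E_s^6}\partial_i\xi_s\partial_j\xi_s
\nonumber\\&\qquad
+\Big[\frac1{E_s^2}-\frac1{E_+E_-}\Big]g_{ij}\Big\},
\label{eq:defCp}\\
(\xi_0^2)_{ij}&=\frac1{4Z_3}\sum_{s\mathbf k}\Big\{
\Big(\frac1{E_s^3}-\frac{5\xi_s^2}{E_s^7}\Big)\partial_i\xi_s\partial_j\xi_s
\nonumber\\&\qquad
+\Big[\frac{(\xi_+-\xi_-)^2+4}{E_+E_-(E_++E_-)}-\frac2{E_s^3}\Big]g_{ij}\Big\}.
\label{eq:def0}
\end{align}
The terms containing $g_{ij}$ are the interband, or geometric, parts. The derivation of these formulas uses only $\mathbf d_{-\mathbf k}=-\mathbf d_{\mathbf k}$, so it applies to any linear SOC. Reflection symmetry makes both tensors diagonal along the principal axes.

For a symmetric kernel $F(x,x')$, define
\begin{equation}
\mathcal T_i[F]=\sum_{s\mathbf k}\big[(\partial_i\xi_s)^2F(\xi_s,\xi_s)+u_iF(\xi_+,\xi_-)\big],
\end{equation}
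whose two terms are $\mathcal T_i^{\rm intra}$ and $\mathcal T_i^{\rm inter}$, and let $\mathcal T=\sum_i\mathcal T_i$. Equation~\eqref{eq:metric} then gives
\begin{equation}
(\xi_{\rm Cp}^2)_{ii}=\frac{\mathcal T_i[P]}{Z_2},\qquad
(\xi_0^2)_{ii}=\frac{\mathcal T_i[K]}{4Z_3}.
\label{eq:common}
\end{equation}
With $E=\sqrt{1+x^2}$ and $E'=\sqrt{1+x'^2}$, the kernels are
\begin{align}
P&=\Big(\frac{1/E-1/E'}{x-x'}\Big)^2=\frac{(x+x')^2}{E^2E'^2(E+E')^2},\\
K&=\frac{2\,[1-(E^2+3EE'+E'^2)P]}{EE'(E+E')}
\label{eq:K1}\\
&=\frac2{E+E'}\Big[\frac{(1-xx')^2}{E^3E'^3}-P\Big].
\label{eq:K2}
\end{align}
Equation~\eqref{eq:K1} follows from
$(E^3+E'^3)(E+E')-4E^2E'^2=(E-E')^2(E^2+3EE'+E'^2)$,
and Eq.~\eqref{eq:K2} from $E^2E'^2=(1-xx')^2+(x+x')^2$.

Let an overline denote the mean of a function over the interval between $x$ and $x'$. Then
\begin{equation}
P\le\overline{x^2E^{-6}},\qquad
-\frac{2}{(E+E')^3}\le K\le\overline{E^{-3}} .
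\label{eq:pointwise}
\end{equation}
The first bound is the Cauchy-Schwarz inequality. The second follows from Eq.~\eqref{eq:K2} and $|x+x'|\le EE'$. The third follows from Eq.~\eqref{eq:K1}, because $\overline{E^{-3}}=(1+EE'-xx')/[EE'(E+E')]$ and $EE'\ge1+xx'$.

On the diagonal, $3K(x,x)=E^{-3}+\partial_x^2(x^2E^{-3})$. Two integrations by parts therefore give
\begin{equation}
\int dx\,w(x)K(x,x)\ge\frac13\int dx\,\frac{w(x)}{E^3}
\label{eq:convex}
\end{equation}
for any convex $w$ that vanishes below $x_0$ and grows no faster than $x^{3/2}$.

\subsection{One-dimensional integrals}

Along a ray through $\mathbf k=\mathbf 0$, the helicity bands are shifted parabolas, $x_\pm=X+(k\pm\lambda)^2/2$. We accordingly define
\begin{equation}
I_F(X,\lambda)=\int_{-\infty}^{\infty}dk\,k^2F(x_+,x_-).
\end{equation}
At $\lambda=0$ we write
\begin{equation}
I_F(X)=\int_X^\infty dx\,2\sqrt{2(x-X)}\,F(x,x),
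\label{eq:I0}
\end{equation}
together with $J(X)=\int dk\,k^2E^{-3}$ and $z_n(X)=\int dk\,E^{-n}$, where $x=X+k^2/2$.

Let $T(x)=\int_x^\infty dx'F(x',x')$. Integration by parts shows that
\begin{equation}
\int dk\,T=I_F(X),\quad
\int dk\,k^2T=\int dk\,\frac{k^4F}{3}=\int_X^\infty I_F ,
\label{eq:moments}
\end{equation}
with the integrands evaluated at $x=x'=X+k^2/2$. If $F$ is an interval mean, then $k^2F=k[T(x_-)-T(x_+)]/(2\lambda)$. Shifting $k$ in each term gives
\begin{equation}
I_F(X,\lambda)=I_F(X)\quad\text{for an interval mean }F.
\label{eq:mean}
\end{equation}

Two inequalities carry the analysis. The first, proved in Appendix~\ref{app:lower}, is
\begin{equation}
I_K(X,\lambda)\ge\frac{E_g}{9}\,I_P(X,\lambda)
\quad(X\ge x_0,\ \lambda\ge0).
\label{eq:L}
\end{equation}
The second, proved in Appendix~\ref{app:upper}, is
\begin{equation}
\begin{split}
\int J\,d\nu&\le16E_g\int I_P\,d\nu,\\
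\int z_2\,d\nu&\le\frac{24}{5}E_g\int z_3\,d\nu .
\end{split}
\label{eq:U}
\end{equation}
Here $\nu$ is any positive superposition of three types of measure on $X\ge x_0$: (a) a point mass at $x_0$, (b) a nonincreasing density, and (c) the density $(Y-X)^{-1/2}$ on an interval $[x_0,Y]$.

\section{Analytical results}
\label{sec:results}

Our main result is that, for every linear SOC in 3D,
\begin{align}
(\xi_0^2)_{ii}&\ge\frac1{36}\,\frac{E_g^2}{\Delta_0^2}\,(\xi_{\rm Cp}^2)_{ii},
\label{eq:lower}\\
\mathrm{Tr}\,\boldsymbol\xi_0^2&\le\frac{288}{5}\,\frac{E_g^2}{\Delta_0^2}\,\mathrm{Tr}\,\boldsymbol\xi_{\rm Cp}^2 .
\label{eq:upper}
\end{align}
Equation~\eqref{eq:lower} holds for each principal axis, and thus as a matrix inequality. It also holds for the intraband parts alone and for the geometric parts alone. In terms of
\begin{equation}
R^2=\frac{\Delta_0^2\,\mathrm{Tr}\,\boldsymbol\xi_0^2}{E_g^2\,\mathrm{Tr}\,\boldsymbol\xi_{\rm Cp}^2},
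\end{equation}
these bounds give $1/6\le R<7.6$. For the 2D Rashba model, in which both tensors are isotropic, we prove
\begin{equation}
\frac1{72}\le R^2\le48 .
\label{eq:2D}
\end{equation}

Since $Z_2\ge E_gZ_3$, the lower bounds only require a comparison of the numerators in Eq.~\eqref{eq:common}. For this purpose we write
\begin{equation}
G=K-\tfrac19E_gP ,
\end{equation}
so that Eq.~\eqref{eq:L} reads $I_G\ge0$.

\subsection{Three-dimensional system with arbitrary SOC}
\label{sec:3D}

For a unit vector $\mathbf n$, set $\lambda^2=\sum_i\alpha_i^2n_i^2$ and $X=-\mu-\lambda^2/2\ge x_0$. We denote the average over $\mathbf n$ by $\langle\cdots\rangle$, and drop the factor $V/(2\pi^2)$ common to all momentum sums, where $V$ is the volume. The geometric term is then
\begin{equation}
\mathcal T_i^{\rm inter}[F]=\langle u_iI_F(X,\lambda)\rangle .
\label{eq:inter}
\end{equation}

An integration by parts in $k_i$ turns the intraband term into $\sum_{s\mathbf k}T(\xi_s)\partial_i^2\xi_s$. Kinks of $d_{\mathbf k}$ do not contribute, since $\xi_+=\xi_-$ there and the two helicities cancel. We insert Eq.~\eqref{eq:metric} and join the two helicities into one integral over the whole line. On each ray this gives $\int dk\,(k^2+ku_i/\lambda)T(x_+)$. After the shift $k\to k-\lambda$, the even part of the prefactor is $k^2+\lambda^2-u_i$. Equation~\eqref{eq:moments} now yields
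\begin{equation}
\mathcal T_i^{\rm intra}[F]=\int I_F\,d\nu-\langle u_iI_F(X)\rangle ,
\label{eq:intra}
\end{equation}
where the measure $\nu$ is defined by
\begin{equation}
\int f\,d\nu=\Big\langle\int_X^\infty f+\lambda^2f(X)\Big\rangle .
\end{equation}
The same shift shows that $Z_n=\int z_n\,d\nu$.

Choose any principal axis $j$ as the polar axis, so that $t=|n_j|$ is uniform on $[0,1]$. Then $\lambda^2=b_j+(\alpha_j^2-b_j)t^2$, where $b_j$ is the value of $\lambda^2$ on the equator at the same azimuth. An integration by parts in $t$ gives
\begin{equation}
\int f\,d\nu=\int_{-\mu-\alpha_j^2/2}^\infty f+\langle b_jf(X)\rangle .
\label{eq:nu}
\end{equation}

We now prove Eq.~\eqref{eq:lower} by showing that both parts of $\mathcal T_i[G]$ are nonnegative. For the geometric part, this is immediate from Eqs.~\eqref{eq:L} and~\eqref{eq:inter}. For the intraband part along $i=2,3$, take $j=3$. Since $b_3\ge\alpha_2^2\ge u_i$, Eqs.~\eqref{eq:intra} and~\eqref{eq:nu} weight $I_G$ with a nonnegative measure, as required.

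Along the axis $i=1$ of strongest SOC, the weight can be negative. Take $j=1$ and put $\gamma=\alpha_1^2-b_1\ge0$. Then $X=x_0+\gamma(1-t^2)/2$ and
\begin{equation}
b_1-u_1=\frac{\alpha_1^4t^2}{\lambda^2}-\gamma
=\frac{b_1^2t^2+b_1\gamma(2t^2-1)}{\lambda^2}.
\end{equation}
The second form is nonnegative for $t^2\ge1/2$. In the first form, $\alpha_1^2=\lambda^2+\gamma(1-t^2)$ implies $\alpha_1^4\ge4\lambda^2\gamma(1-t^2)$. Together these give $b_1-u_1\ge-\gamma(1-2t^2)_+^2$, where $(\cdot)_+$ is the positive part. Because $I_G\ge0$,
\begin{align}
\mathcal T_1^{\rm intra}[G]&\ge\int_{x_0}^\infty I_G-\langle\gamma(1-2t^2)_+^2I_G(X)\rangle
\nonumber\\
&=\int_{x_0}^\infty dx\,\tfrac23\kappa^3\,\vartheta(x)\,G(x,x).
\label{eq:theta}
\end{align}
Here $\kappa=\sqrt{2(x-x_0)}$, and Eq.~\eqref{eq:I0} gives
\begin{equation}
1-\vartheta=\frac3{\kappa^3}\Big\langle\gamma(1-2t^2)_+^2\sqrt{[\kappa^2-\gamma(1-t^2)]_+}\Big\rangle .
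\end{equation}
The maximum of $v\sqrt{\kappa^2-v}$ over $v$ is $2\kappa^3/(3\sqrt3)$, so
\begin{align}
0\le1-\vartheta&\le\frac2{\sqrt3}\int_0^{1/\sqrt2}dt\,\frac{(1-2t^2)^2}{1-t^2}
\nonumber\\
&=\frac2{\sqrt3}\Big[\ln(1+\sqrt2)-\frac{\sqrt2}3\Big]<\frac12 .
\end{align}

Let $\zeta=4x^2/E^4\in[0,1]$. We have $K(x,x)=E^{-3}(1-\frac54\zeta)$ and $E_gP(x,x)\le E^{-3}$, and hence $E^3G\ge\frac78(1-\zeta)-\frac38\zeta$. With $1/2\le\vartheta\le1$, it follows that
\begin{equation}
\vartheta\,G\ge\frac{7-13\zeta}{16E^3}.
\end{equation}
The weight $\kappa^3$ is convex in $x$. By Eq.~\eqref{eq:convex}, the mean of $\zeta$ with respect to $\kappa^3E^{-3}dx$ is thus at most $8/15$. Since $8/15<7/13$, the integral in Eq.~\eqref{eq:theta} is positive. This completes the proof of Eq.~\eqref{eq:lower}.

For the upper bound, Eqs.~\eqref{eq:mean}, \eqref{eq:inter} and~\eqref{eq:intra} show that $u_i$ cancels from $\mathcal T_i[F]$ when $F$ is an interval mean. Equation~\eqref{eq:pointwise} therefore gives
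\begin{equation}
\mathcal T_i[K]\le\int J\,d\nu .
\end{equation}
Keeping only the radial velocity $k+s\lambda$ in the pair size gives
\begin{equation}
\mathcal T[P]\ge\Big\langle3\int_X^\infty I_P+\lambda^2I_P(X)\Big\rangle\ge\int I_P\,d\nu .
\end{equation}
In Eq.~\eqref{eq:nu} with $j=1$, the first term is of type (b). At fixed azimuth, the second is of type (c) if $\gamma>0$ and of type (a) if $\gamma=0$. Thus Eq.~\eqref{eq:U} applies, and $R^2\le\frac34\times16\times\frac{24}5=\frac{288}5$, which is Eq.~\eqref{eq:upper}.

In the two 3D models of Ref.~\cite{KI}, the upper bound also holds for each component. For Weyl SOC this follows from isotropy. For Rashba SOC, take $j=3$. Then $b_3=\alpha^2$, $u_3=0$, and $u_{1,2}$ average to $\alpha^2/2$ over the azimuth, so that $\mathcal T_i[P]\ge\frac12\int I_P\,d\nu$ for every $i$.

\subsection{Two-dimensional system with Rashba SOC}

In 2D the geometric part of $\xi_0^2$ can be negative~\cite{KI}, so it must be combined with the intraband part. We again write $\kappa=\sqrt{2(x-x_0)}$ and drop the common prefactor of the momentum sums. The radial integrals become
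\begin{align}
\mathcal T^{\rm intra}[F]&=\int_{x_0}^\infty dx\,2\kappa\max(\kappa,\alpha)F(x,x),\\
\mathcal T^{\rm inter}[F]&=2\alpha^2\int_0^\infty dk\,k\,F(\xi_+,\xi_-).
\end{align}
We split the intraband weight as
\begin{equation}
2\kappa\max(\kappa,\alpha)=N(x)+2(x+\mu)_+ ,
\label{eq:split}
\end{equation}
where $N=2\alpha\kappa+(\kappa-\alpha)_+^2$.

An energy $x$ lies between $\xi_-$ and $\xi_+$ for a range of $k$ of length $2\min(\kappa,\alpha)$. For an interval mean, $\mathcal T^{\rm inter}$ therefore has the weight $2\alpha\min(\kappa,\alpha)$, and the total weight is $2N$. Equation~\eqref{eq:pointwise} gives
\begin{equation}
\mathcal T[P]\le2\int dx\,\frac{Nx^2}{E^6},\quad
\mathcal T[K]\le2\int dx\,\frac N{E^3}.
\label{eq:2Dmean}
\end{equation}

The last term of Eq.~\eqref{eq:split} compensates any negative geometric contribution. Let $\sigma=\max(-\mu,0)$, $E_\sigma=\sqrt{1+\sigma^2}$ and $v=\sigma/E_\sigma$. The triangle inequality gives
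$(E_++E_-)^2\ge4+(|\xi_+|+|\xi_-|)^2\ge4+4\max(\alpha k,\sigma)^2$.
Hence, by Eq.~\eqref{eq:pointwise},
\begin{align}
\mathcal T^{\rm inter}[K]&\ge-\frac12\int_0^\infty\frac{p\,dp}{[1+\max(p,\sigma)^2]^{3/2}}
\nonumber\\
&=-\frac1{E_\sigma}\Big(\frac12+\frac{v^2}4\Big).
\label{eq:neg}
\end{align}
On the other hand, the identity above Eq.~\eqref{eq:convex} gives
\begin{align}
2\int dx\,(x+\mu)_+K(x,x)&=\frac23\Big[E-x+\frac{x^2}{E^3}\Big]_{x=-\mu}
\nonumber\\
&\ge\frac2{3E_\sigma}\Big(\frac1{1+v}+v^2\Big),
\label{eq:pos}
\end{align}
with equality for $\mu\le0$. The final expressions in Eqs.~\eqref{eq:neg} and~\eqref{eq:pos} add up to
\begin{equation}
\frac{2-6v+5v^2+5v^3}{12E_\sigma(1+v)}>0,
\end{equation}
since $2-6v+5v^2$ has no real zero. Thus $\mathcal T[K]\ge\int dx\,NK(x,x)$.

Moreover, $\int dx\,NG(x,x)\ge0$. Indeed, the term $2\alpha\kappa$ of $N$ contributes $\alpha I_G(x_0)\ge0$. The term $(\kappa-\alpha)_+^2$ is convex in $x$, so it is covered by Eq.~\eqref{eq:convex} and $E_gP(x,x)\le E^{-3}$. Combining these facts with Eq.~\eqref{eq:2Dmean} gives $\mathcal T[K]\ge E_g\mathcal T[P]/18$, and hence $R^2\ge1/72$.

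For the upper bound, we use
$N\le2\alpha\kappa+\kappa^2\le3\kappa\max(\kappa,\alpha)$.
The middle expression equals $\int d\nu\,2\sqrt{2(x-X)_+}$, where $\nu$ now consists of a mass $\alpha$ at $x_0$ and the decreasing density $\sqrt2/(\pi\sqrt{X-x_0})$. Equations~\eqref{eq:U} and~\eqref{eq:2Dmean} then give $\mathcal T[K]\le48E_g\mathcal T[P]$.

It remains to compare the denominators $Z_n=\int_{x_0}^\infty dx\,2\max(1,\alpha/\kappa)E^{-n}$. They lie between $Z_n^*/2$ and $Z_n^*$, where
\begin{equation}
Z_n^*=\alpha z_n(x_0)+2\int_{x_0}^\infty dx\,E^{-n}.
\end{equation}
Equation~\eqref{eq:z23} gives $z_2(x_0)\le2E_gz_3(x_0)$. With $x_0=\cot\phi$, the last integral is $\phi$ for $n=2$ and $1-\cos\phi$ for $n=3$. These obey $\phi\le2E_g(1-\cos\phi)$: for $\phi\le\pi/2$ the right side is $2\tan(\phi/2)$, and for $\phi\ge\pi/2$ concavity gives $1-\cos\phi\ge2\phi/\pi$. Hence $Z_2\le4E_gZ_3$ and $R^2\le48$, which completes the proof of Eq.~\eqref{eq:2D}.

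\subsection{Comparison across SOC geometries}

Exact limits show how much the constants could be improved. Without SOC, the known limiting lengths~\cite{pistolesi,marini} correspond to $R^2=2/3$ on the BCS side and $R^2=6$ on the 3D BEC side.

A smaller value occurs for Weyl SOC at the FS collapse, $x_0=0$, in the weak-coupling limit $m\alpha^2/\Delta_0\to\infty$. There the point mass in Eq.~\eqref{eq:nu} dominates. The geometric terms are negligible, because $|K|$ and $P$ are at most $8Q$, with $Q$ defined in Eq.~\eqref{eq:Q}, and $I_Q(0,\alpha)\to0$ by Eq.~\eqref{eq:kint}. The remaining integrals are beta functions, and they give
\begin{equation}
R^2\to\frac{I_K(0)z_2(0)}{4I_P(0)z_3(0)}
=\frac{2B(\frac34,\frac34)}{3B(\frac14,\frac54)}
=\frac{16\pi^2}{3\Gamma(\frac14)^4},
\end{equation}
or $R\simeq0.55$. In 3D, the best lower bound on $R$ thus lies between $1/6$ and $0.56$, and the best upper bound lies between $\sqrt6$ and $7.6$.

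The consequence is the same for every geometry covered here. Up to the FS collapse $E_g=\Delta_0$, so the two lengths stay within fixed factors of each other, however strong the SOC or the attraction. Beyond it, $\xi_0/\xi_{\rm Cp}$ is of order $(1+x_0^2/\Delta_0^2)^{1/2}$. The two lengths therefore become parametrically different if and only if the chemical potential lies many $\Delta_0$ below the band bottom.

\section{Comparison with the literature}
\label{sec:literature}

Equations~\eqref{eq:defCp} and~\eqref{eq:def0} are due to Ref.~\cite{KI}, which builds on the lattice decompositions of Refs.~\cite{iskin24,iskin25}. The total pair size with SOC was computed earlier in Ref.~\cite{yu}. The positivity of $\xi_0^2$, and of its geometric part in 3D, were numerical observations in Ref.~\cite{KI}. Equations~\eqref{eq:lower} and~\eqref{eq:2D} prove them in quantitative form for all parameters, and Eq.~\eqref{eq:lower} extends them to every 3D linear SOC.

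The closest analytical work is that of Marini, Pistolesi and Strinati~\cite{marini}, whose formulas determine both lengths at zero SOC. The elementary integrals in Appendix~\ref{app:upper} are of the type evaluated there. The shift of the radial momentum is familiar from the Weyl problem~\cite{he}, and the general 3D SOC family was studied in Ref.~\cite{vyasanakere}. We are not aware of an earlier uniform inequality between the two lengths in the presence of SOC.

Other proposed bounds compare a single length with band geometry. These include a quantum-metric bound on a flat-band coherence length~\cite{hu}, questioned in Ref.~\cite{thumin}, and a geometric bound on the pair size~\cite{chen}. Recent work on the geometry of the pairing fluctuations~\cite{KI2} concerns the Ginzburg-Landau length near the critical temperature.

The lower bound depends on the continuum dispersion. On a lattice, $\xi_0^2$ can be negative~\cite{benfatto,iskin24,elden}. For an isolated flat band at energy $\xi$ from the chemical potential, the formulas of Ref.~\cite{elden} reduce to $R^2=\xi^2/[2(\xi^2+\Delta_0^2)]$. This tends to $1/2$ at low filling, in line with the scaling found here, but vanishes when the band is half filled.

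\section{Conclusion and Outlook}
\label{sec:conc}

We proved that $\Delta_0\xi_0$ and $E_g\xi_{\rm Cp}$ agree up to universal constants throughout the crossover, for arbitrary linear SOC in 3D and for Rashba SOC in 2D. Up to a bounded factor, the different SOC dependences found in Ref.~\cite{KI} are thus accounted for by $E_g/\Delta_0$, which starts to grow exactly at the FS collapse. In 3D we also showed that the geometric part of $\xi_0^2$ is never negative.

These statements are exact for the mean-field and Gaussian definitions in Eqs.~\eqref{eq:defCp} and~\eqref{eq:def0}, and they do not address corrections beyond that level. They also do not fix the position of the minimum of $\xi_0$. The optimal constants and the case of anisotropic SOC in 2D remain open.

\appendix

\section{Derivation of Eq.~\eqref{eq:L}}
\label{app:lower}

Let $\Omega=\sqrt{1+\omega^2}$ and $r=[(x-i\Omega)(x'-i\Omega)]^{-1}$. Integration over all real $\omega$ by residues gives
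\begin{align}
\int\frac{d\omega}\pi|r|^2&=\frac1{EE'(E+E')},\nonumber\\
\int\frac{d\omega}\pi|r|^4&=\frac{E^2+3EE'+E'^2}{2E^3E'^3(E+E')^3},\nonumber\\
Q\equiv\int\frac{d\omega}\pi\frac{\omega^2}{\Omega^2}|r|^2&=\frac1{(E+E')(E+1)(E'+1)}.
\label{eq:Q}
\end{align}
Since $\mathrm{Re}\,r^2=|r|^2-2\Omega^2(x+x')^2|r|^4$, Eq.~\eqref{eq:K1} becomes
\begin{equation}
\frac K2=Q+\int\frac{d\omega}\pi\frac{\mathrm{Re}\,r^2}{\Omega^2}.
\label{eq:KQ}
\end{equation}
We will show that, after the $k$ integration, the second term cancels at most $64/81$ of the first.

Write $z=\sqrt{2(X-i\Omega)}=|z|e^{-i\theta}$ with $0<\theta<\pi/2$, and set
\begin{equation}
\mathcal E=\sqrt{X^2+\Omega^2},\quad a=\mathrm{Re}\,z,\quad c=\cos^2\theta .
\label{eq:defs}
\end{equation}
Then $|z|^2=2\mathcal E$, $a^2=\mathcal E+X=2c\mathcal E$, and $\Omega^2/\mathcal E^2=\sin^22\theta=4c(1-c)$.

At $(x,x')=(x_+,x_-)$ we have $2k\lambda r=(x_--i\Omega)^{-1}-(x_+-i\Omega)^{-1}$, with $2(x_\pm-i\Omega)=(k\pm\lambda)^2+z^2$. We multiply out $(2k\lambda)^2|r|^2$ and $(2k\lambda r)^2$, and use the convolution
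\begin{multline}
\int\frac{dk}{[(k+\lambda)^2+z^2][(k-\lambda)^2+z'^2]}\\
=\frac{\pi(z+z')}{zz'[4\lambda^2+(z+z')^2]}
\end{multline}
with $z'=z^*$ and $z'=z$. The result is
\begin{equation}
\begin{split}
\int\frac{dk}\pi k^2|r|^2&=\frac1{2\mathcal Ea(\lambda^2+a^2)},\\
\int\frac{dk}\pi k^2r^2&=\frac1{z^3(\lambda^2+z^2)},
\end{split}
\label{eq:kint}
\end{equation}
which extends to $\lambda=0$ by continuity.

For $\ell=\lambda^2/|z|^2$, consider the identity
\begin{equation}
\frac{2(\ell+1)\cos\theta}{\ell+e^{-2i\theta}}
=e^{i\theta}+e^{-i\theta}\frac{\ell+e^{2i\theta}}{\ell+e^{-2i\theta}} .
\end{equation}
Its last term has unit modulus. After multiplication by $e^{3i\theta}$, the real part is therefore at least $\cos4\theta-1=-2\sin^22\theta$. This means that
\begin{equation}
\mathrm{Re}\frac1{z^3(\lambda^2+z^2)}\ge-\frac{\Omega^2}{\mathcal E^2}h,
\quad h=\frac1{2\mathcal Ea(\lambda^2+2\mathcal E)} .
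\end{equation}
With $\tau=2\mathcal E/(\lambda^2+2\mathcal E)$, Eqs.~\eqref{eq:KQ} and~\eqref{eq:kint} give
\begin{align}
\frac{I_K}2&\ge I_Q-\int d\omega\,\frac h{\mathcal E^2},
\label{eq:IK}\\
I_Q&=\int d\omega\,\frac{\omega^2}{\Omega^2}\,\frac h{1-(1-c)\tau}.
\label{eq:IQ}
\end{align}

Next we use $\int d\omega\,\partial_\omega(\omega h)=0$, where
$\omega\partial_\omega\ln h=-(\omega^2/\mathcal E^2)[1+1/(4c)+\tau]$.
Because $\mathcal E^2-\omega^2=1+X^2$, this gives
\begin{equation}
\int d\omega\,\frac h{\mathcal E^2}
=\frac1{1+X^2}\int d\omega\,\frac{\omega^2}{\mathcal E^2}\,h\Big(\frac1{4c}+\tau\Big).
\end{equation}
We also have $1/(1+X^2)\le\Omega^2/\mathcal E^2=4c(1-c)$. The ratio of the integrand on the right, including its prefactor, to that of Eq.~\eqref{eq:IQ} is thus at most
\begin{multline}
16c^2(1-c)^2\,[1-(1-c)\tau]\Big(\frac1{4c}+\tau\Big)\\
\le\frac{(1-c)(1+3c)^2}4\le\frac{64}{81}.
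\end{multline}
The first step maximizes a quadratic in $\tau$, and the second maximum is at $c=5/9$. Equation~\eqref{eq:IK} now gives
\begin{equation}
I_K(X,\lambda)\ge\frac{34}{81}\,I_Q(X,\lambda).
\label{eq:KQbound}
\end{equation}

Finally we compare $Q$ with $P$ for $x,x'\ge x_0$. We have
\begin{equation}
1-\frac{(x+x')^2}{(E+E')^2}=\frac2{EE'+1+xx'}\ge\frac1{EE'} .
\end{equation}
Order the energies so that $E\le E'$, and write $1/E=\eta+\delta$ and $1/E'=\eta-\delta$, with $0\le\delta\le1-\eta$. Using $E_g\le E$, we find
\begin{align}
\frac{E_gP}Q&\le\frac{2\eta}{\eta+\delta}\,(1-\eta^2+\delta^2)(1+\eta)^2
\nonumber\\
&\le2(1-\eta^2)(1+\eta)^2\le\frac{27}8 .
\end{align}
The middle step follows from $\eta\delta\le1-\eta^2$, and the last maximum is at $\eta=1/2$. Together with Eq.~\eqref{eq:KQbound}, this gives $I_K\ge\frac{272}{2187}E_gI_P$. Since $272/2187>1/9$, Eq.~\eqref{eq:L} follows.

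\section{Derivation of Eq.~\eqref{eq:U}}
\label{app:upper}

For $x=X+k^2/2$, and in the notation of Eq.~\eqref{eq:defs},
\begin{equation}
\int\frac{dk}{x^2+\Omega^2}=\frac\pi{a\mathcal E},\qquad
\int\frac{k^2dk}{x^2+\Omega^2}=\frac{2\pi}a .
\end{equation}
Equation~\eqref{eq:kint} at $\lambda=0$ adds $\int dk\,k^2(x^2+\Omega^2)^{-2}=\pi/(2\mathcal Ea^3)$. We differentiate with respect to $\Omega$, using $\Omega\partial_\Omega\ln a=1-c$ and $\Omega\partial_\Omega\ln\mathcal E=4c(1-c)$, and then set $\Omega=1$. From here on $\mathcal E=\sqrt{1+X^2}$ and $2c=1+X/\mathcal E$. Since $P(x,x)=E^{-4}-E^{-6}$, we obtain
\begin{gather}
z_2=\frac\pi{\sqrt{2c}\,\mathcal E^{3/2}},\qquad
z_4=\frac{(1-c)(1+4c)}2\,z_2,\nonumber\\
I_P=\frac{\pi(1-c+4c^2)}{8\mathcal Ea^3},\qquad
J\le J_*\equiv\frac\pi{2c\,\mathcal E^{3/2}} .
\end{gather}
The last bound is the Cauchy-Schwarz inequality applied to $E^{-3}=E^{-1}E^{-2}$.

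It follows that $J_*/I_P=8a\sqrt{\mathcal E}/(1-c+4c^2)$. For $X\le0$ we use $a^2\mathcal E\le1$ and $1-c+4c^2\ge15/16$. For $X\ge0$ we use $c\ge1/2$ and $1-c+4c^2\ge3c$. This gives
\begin{equation}
\frac{J_*}{I_P}\le
\begin{cases}128/15,&X\le0,\\ 16\mathcal E/3,&X\ge0.\end{cases}
\label{eq:JP}
\end{equation}
Similarly, $z_3\ge z_4\ge z_2/2$ for $X\le0$, and $z_3\ge\mathcal Ez_4=(1+4c)z_2/(8c\mathcal E)$ for $X\ge0$. Hence
\begin{equation}
\frac{z_2}{z_3}\le
\begin{cases}2,&X\le0,\\ 8\mathcal E/5,&X\ge0.\end{cases}
\label{eq:z23}
\end{equation}

The region $X<0$ therefore satisfies Eq.~\eqref{eq:U} pointwise. For the rest, put $y=\max(x_0,0)$, so that $E_g=\sqrt{1+y^2}$. By Eqs.~\eqref{eq:JP} and~\eqref{eq:z23}, it suffices to show that
\begin{equation}
\int_{X\ge y}d\nu\,f\,\Big(\frac{3E_g}{\mathcal E}-1\Big)\ge0
\label{eq:tail}
\end{equation}
for $f=J_*$ and $f=z_2$. In both cases $f\mathcal E^{3/2}$ decreases with $X$. Using also $1+Xy\le\mathcal EE_g$, we have for $X\ge y$
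\begin{align}
\partial_X[(X-y)f]&\le f\Big[1-\frac{3X(X-y)}{2\mathcal E^2}\Big]
\nonumber\\
&\le\frac f2\Big(\frac{3E_g}{\mathcal E}-1\Big).
\label{eq:diff}
\end{align}

A measure of type (a) contributes only if $x_0=y$, where $\mathcal E=E_g$ and the integrand of Eq.~\eqref{eq:tail} is positive. On $X\ge y$, a density of type (b) is a superposition of constant densities on intervals $[y,Y]$, and on each of them the left side of Eq.~\eqref{eq:diff} has a nonnegative integral. For type (c) with $Y>y$, Eq.~\eqref{eq:diff} gives
\begin{align}
0&=2\int_y^YdX\,\partial_X\big[\sqrt{Y-X}\,(X-y)f\big]\nonumber\\
&\le\int_y^Y\frac{dX\,f}{\sqrt{Y-X}}\Big[(Y-X)\frac{3E_g}{\mathcal E}-(Y-y)\Big]\nonumber\\
&\le(Y-y)\int_y^Y\frac{dX\,f}{\sqrt{Y-X}}\Big(\frac{3E_g}{\mathcal E}-1\Big).
\end{align}
Thus Eq.~\eqref{eq:tail} holds for all three types, which proves Eq.~\eqref{eq:U}.

\end{document}
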